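\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Exact Optical Properties of Non-Schwarzschild Black Holes in Higher Derivative Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optical appearance of non-Schwarzschild black holes in higher derivative gravity has so far been obtained from individual numerical solutions. We treat all static, spherically symmetric, asymptotically flat black holes analytically. The main result is that the Ricci components of a non-Schwarzschild black hole have no zeros outside the horizon, so every such solution is of one of two types, hot or cold. It follows that the photon sphere is unique, and that stable circular orbits exist if and only if the mass $M$ is positive. The shadow radius lies strictly between $3\sqrt3M$ and $3\sqrt3r_0/2$, where $r_0$ is the horizon radius. A thin disk around a hot black hole is less luminous and has smaller secondary images than one around the Schwarzschild black hole with the same $r_0$. Both effects are reversed for cold black holes. We also prove a nonlinear no-hair theorem: a black hole with mass at least $1.7/m$, or shadow radius at least $9/m$, is Schwarzschild, where $m$ is the mass of the spin-2 mode.
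\end{abstract}
\maketitle

\section{INTRODUCTION}
\label{intro}

Terms quadratic in the curvature make gravity renormalizable, at the price of a massive spin-2 ghost \cite{Stelle}. They also allow new black holes (BHs). L\"u, Perkins, Pope and Stelle found numerically a non-Schwarzschild branch of static solutions \cite{LPPS}. In units of the spin-2 Compton length, it crosses the Schwarzschild family at horizon radius $r_0\approx0.876$, and its mass becomes negative at $r_0\approx1.143$. The solutions on the two sides of the crossing have opposite Yukawa charges, and are hotter or colder than the Schwarzschild BH of the same size \cite{BS,SZ}. Podolsk\'y $et~al$. reduced the field equations to a compact autonomous system \cite{PSPP}, and Goldstein and Jejjala gave a computer assisted existence proof near $r_0=1$ \cite{GJ}. A no-hair result for large BHs is known for linearized deviations from the Schwarzschild metric \cite{LPPS2}.

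The Event Horizon Telescope images \cite{EHT} raised the question of how the solutions of this theory look \cite{Daas,PPT}. Cui $et~al$. \cite{Cui} combined Luminet's ray-tracing \cite{Luminet} with the Novikov-Thorne disk \cite{NT}. For $r_0=1$ they found a dimmer disk and smaller secondary images than for the Schwarzschild BH. For their solutions of negative mass they found a repulsive barrier and no stable circular orbit. Most recently, Singh $et~al$. \cite{Singh} computed 72 solutions with $0.45\le r_0\le1.143$. Each has one photon sphere, and at fixed mass the shadow is larger than the Schwarzschild shadow above the crossing and smaller below it.

A separate line of work bounds photon spheres, shadows and photon rings by assuming energy conditions on the Einstein tensor \cite{Hod,LuLyu,YangLu,Walia}. In higher derivative gravity that tensor is proportional to the Bach tensor, whose sign is not known in advance.

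Numerical samples cannot cover an entire branch, nor exclude other branches, such as excited ones on which the spin-2 field has nodes. Here we derive the sign of the Einstein tensor from the nonlinear field equations, and deduce the optical properties of every BH from it. Table~\ref{tab} lists the resulting inequalities. No numerical solution enters the proofs. Sec.~\ref{sec:2} establishes the sign theorem and the bounds on mass and horizon radius. Sec.~\ref{sec:3} treats time-like and null geodesics, Sec.~\ref{sec:4} treats the thin disk, and Sec.~\ref{sec:5} concludes.

\begin{table}[b]
\caption{Inequalities proved for every non-Schwarzschild BH, with $m=1$. The last three rows concern $M>0$. The radius $b_S$ belongs to the corresponding image for the Schwarzschild BH with the same $r_0$, and $\eta_S=1-\sqrt{8/9}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Hot & Cold\\
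\hline
Mass & $M<1/2$ & $0<M<1.7$\\
Shadow radius & $b_c>3\sqrt3M$ & $b_c<3\sqrt3M$\\
 & $b_c<3\sqrt3r_0/2$ & $b_c>3\sqrt3r_0/2$\\
 & $b_c<2\sqrt3$ & $2<b_c<9$\\
Ring exponent & $\gamma>\pi$ & $\gamma<\pi$\\
Inner disk edge & $r_{in}>6M$ & $r_{in}<6M$\\
Secondary image & $b<b_S$ & $b>b_S$\\
Efficiency & $\eta<\eta_S$ & $\eta>\eta_S$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{GENERAL BLACK HOLE SOLUTION}
\label{sec:2}
\subsection{Field Equations}

The action is
\begin{equation}
I=\int d^4x\sqrt{-g}\,(R-\alpha C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}+\beta R^2),
\end{equation}
with the nontachyonic signs $\alpha>0$ and $\beta\ge0$. A static asymptotically flat BH has $R=0$ \cite{Nelson,LPPS}, and then $R_{\mu\nu}=4\alpha B_{\mu\nu}$, where $B_{\mu\nu}$ is the Bach tensor. We choose units in which $m=(2\alpha)^{-1/2}=1$ and write
\begin{equation}
ds^2=-h\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2).
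\end{equation}
A dot denotes $r\,d/dr$. Throughout, a BH is a solution for which $h$ and $f$ are smooth on $r\ge r_0>0$, have simple zeros at $r_0$, and are positive for $r>r_0$, while $h-1$, $f-1$ and their first two dot derivatives are $O(1/r)$. As in \cite{LPPS}, we put $\dot f(r_0)=1+\delta$, so that $\delta>-1$.

Introduce
\begin{equation}\label{x}
x=\int_r^\infty\sqrt{\frac hf}\,\frac{dr}{r^2},\qquad H=\frac h{r^2},\qquad \psi=\frac{2-H''}{6},
\end{equation}
where a prime denotes $d/dx$. Infinity is $x=0$, the horizon is at a finite $x_0$, and $f=Hr'^2/r^2$. Equations (3.1)--(3.4) of \cite{PSPP}, with $\Omega=r$, $\mathcal H=-H$ and coupling $1/2$, read
\begin{gather}
(Hr')'=\psi r,\qquad \psi''=rr''-2r'^2,\label{E1}\\
3Hr'^2+rr'H'-r^2=H'\psi'+\psi(3\psi-2).\label{E2}
\end{gather}
The Schwarzschild BH has $x=1/r$, $H=x^2-2Mx^3$ and $\psi=2Mx$.

We use the variables
\begin{equation}\label{vars}
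\begin{gathered}
w=f\dot H/H,\qquad k=f\dot h/h=w+2f,\\
p=3f+w-1,\qquad n=H\psi''/r^2,\\
s=p+n,\qquad \kappa=d(r\psi)/dr=\psi+\dot\psi,
\end{gathered}
\end{equation}
and the abbreviations $Y=r^2+\psi$ and $\Phi=r^2-2\psi$. Since $w=r'H'/r$, Eq.~(\ref{E1}) gives
\begin{equation}\label{alg}
\begin{gathered}
\psi=k+n,\qquad \dot f=\psi+n,\qquad s=\psi+f-1,\\
-w=2-3\psi+2p+3n,
\end{gathered}
\end{equation}
and also $\Phi''=6r'^2$, so $\Phi$ is strictly convex in $x$. The Ricci components are
\begin{equation}\label{ricci}
r^2R^t{}_t=s+n,\qquad r^2R^r{}_r=p,\qquad r^2R^\theta{}_\theta=-s.
\end{equation}
Equation~(\ref{E2}) takes the equivalent forms
\begin{gather}
r^2p=w\dot\psi+\psi(3\psi-2),\label{C1}\\
w\kappa=\Phi p-3\psi n=\Phi s-Yn.\label{C2}
\end{gather}
The evolution equations are
\begin{gather}
(r^2p)^{\textstyle\cdot}=r^2wn/f,\label{dp}\\
\dot s=\kappa+n,\qquad \dot n=\kappa+2s-(1+w/f)n,\label{dsn}\\
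f\dot\kappa=(Y-\kappa)n=\Phi s+(2f-\psi)\kappa.\label{dk}
\end{gather}
Equation~(\ref{dp}) holds because the right side of Eq.~(\ref{E2}) has derivative $H'\psi''$. Equation~(\ref{dsn}) follows from $s=\psi+f-1$ and $n=s-p$. Differentiating $\kappa=\psi+r\psi'/r'$ with Eq.~(\ref{E1}) gives $\kappa'=\psi''(rr'-\psi')/r'^2$, which is the first form of Eq.~(\ref{dk}). The second form follows from Eq.~(\ref{C2}).

At the horizon, $\psi=w=k=1+\delta$, $n=0$ and $wn/f\to\dot n$. Equations~(\ref{C2}) and (\ref{dsn}) then give
\begin{equation}\label{hor}
p=s=\delta,\qquad \kappa=\frac{\Phi\,\delta}{1+\delta},\qquad \dot n=\frac{r_0^2\,\delta}{2(1+\delta)}.
\end{equation}
At infinity, $\psi,\kappa,p,n,s$ are $O(1/r)$ and $w\to-2$. Hence $r^2p\to0$ by Eq.~(\ref{C1}).

\subsection{Sign of the Ricci Tensor}

The main result is the following. \emph{If $\delta=0$, the BH is Schwarzschild. Otherwise, with $\sigma=\operatorname{sgn}\delta$,}
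\begin{equation}\label{sign}
\sigma p>0,\quad \sigma n>0,\quad \sigma\kappa<0\qquad\text{for all } r>r_0.
\end{equation}

In the proof we regard Eqs.~(\ref{dsn}) and (\ref{dk}) as a linear homogeneous system for $(\kappa,s,n)$, with coefficients supplied by the given solution.

Let $\delta=0$, and put $\xi=\ln(r/r_0)$ and $\bar s=\max_{[0,\xi]}|s|$. Both $(\psi-2f)/f$ and $w/f$ equal $1/\xi+O(1)$, so the equations for $\kappa$ and $n$ have integrating factors comparable to $\xi$. Integration from the horizon gives $|\kappa|+|n|\le C\bar s$, and then $\bar s\le C\xi\bar s$. Thus $\kappa,s,n$ vanish near the horizon, and by linearity everywhere. The metric is Ricci flat, hence Schwarzschild. For $\delta\ne0$ we proceed in five steps.

\emph{Step 1: at no $r>r_0$ are $\kappa,s,n$ all nonnegative or all nonpositive.} Let $Y_+$ and $\Phi_+$ denote positive parts. Since $2Y+\Phi=3r^2$, we have $Y_++\Phi_+>0$. Average the two forms of Eq.~(\ref{dk}) with the weight $\lambda=Y_+/(Y_++\Phi_+)$:
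\begin{equation}
\begin{split}
f\dot\kappa={}&\lambda Yn+(1-\lambda)\Phi s\\
&+[(1-\lambda)(2f-\psi)-\lambda n]\kappa.
\end{split}
\end{equation}
Together with Eq.~(\ref{dsn}), this is a linear system with continuous coefficients and nonnegative off-diagonal entries. Such a cooperative system preserves nonnegativity of all components as $r$ increases \cite{Smith}. The three components cannot vanish together, because $s(r_0)\ne0$. If all were nonnegative, $\dot s=\kappa+n$ would therefore make $s$ positive and nondecreasing afterwards, contradicting $s\to0$. The nonpositive case is the same.

\emph{Step 2: the first zero.} By Eq.~(\ref{hor}), $\sigma p$ and $\sigma n$ are positive just outside the horizon. While they remain so, Step 1 gives $\sigma\kappa<0$. In particular, Eq.~(\ref{hor}) implies
\begin{equation}\label{Phi0}
\Phi(r_0)\le0.
\end{equation}
Suppose that $pn$ has a first zero $r_1>r_0$. Step 1 excludes $s=n=0$, so only one factor vanishes, and $\sigma s>0>\sigma\kappa$ on $(r_0,r_1]$. If $\sigma=-1$, then $r\psi$ increases on this interval, and $\psi>0$ there.

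\emph{Step 3: $p(r_1)\ne0$.} If $p(r_1)=0$, Eq.~(\ref{dp}) requires $w(r_1)\le0$, and $w\kappa=-3\psi n$ gives $\psi(r_1)\le0$. Hence $\sigma=+1$. At $r_1$ we have $f=1+s-\psi>1$ and $w=1-3f<0$. Just beyond $r_1$, therefore,
\begin{equation}\label{reg}
p<0,\qquad s>0,\qquad w<0.
\end{equation}
While this holds, $n=s-p>0$ and $r^2p$ decreases. At a first point of failure we would thus have $p<0<n$, and either $w=0$ or $s=0>w$. If $w=0$, then $f=(1+p)/3<1/3$ and $\psi=1-f+s>2/3$, so Eq.~(\ref{C1}) gives $p>0$. If $s=0>w$, Eq.~(\ref{C2}) gives
\begin{equation}
w\dot s=-(r^2+n+2f)n<0,
\end{equation}
so $\dot s>0$, although $s$ reaches zero from above. Both cases are impossible. Hence Eq.~(\ref{reg}) holds for all $r>r_1$, which contradicts $r^2p\to0$.

\emph{Step 4: the case $n(r_1)=0$.} Put $z=\kappa+2s$ and $Q=Y+2s$. Equations~(\ref{C2}), (\ref{dsn}) and (\ref{dk}) give
\begin{gather}
(rHn)^{\textstyle\cdot}=rHz,\label{z1}\\
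wz=(r^2-4f)s-Qn,\label{z2}\\
f\dot z=(Q+2f)n-4fs\quad\text{wherever } z=0.\label{z3}
\end{gather}
At $r_1$ we have $\sigma z=\sigma\dot n\le0$, and in case of equality Eq.~(\ref{z3}) gives $\sigma\dot z<0$. There is thus a maximal interval $(r_1,r_2)$ on which $\sigma z<0<\sigma s$. On it, $\sigma rHn$ is negative and decreasing. Since $rHn\to0$ at infinity, $r_2$ is finite, and $\sigma n(r_2)<0$.

If $s(r_2)=0$, then $\sigma\kappa=\sigma z\le0$ there, contrary to Step 1. So at $r_2$ we have $\sigma s>0$, $z=0$ and $\sigma\dot z\ge0$. Equation~(\ref{z3}) forces
\begin{equation}\label{Qneg}
Q+2f<0\quad\text{at } r_2.
\end{equation}
Since $Q+2f=r^2+1+f+3s$, this is impossible for $\sigma=+1$.

\emph{Step 5: Eq.~(\ref{Qneg}) is impossible for $\sigma=-1$.} Now $s<0$, $p<0$ and $\kappa>0$ on all of $(r_0,r_2]$. Equations~(\ref{z2}) and (\ref{Qneg}) give $4f<r^2$ at $r_2$. Let $r_3$ be the first zero of $w$. We claim that $r_3<r_2$ and $Q(r_3)\ge0$.

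Suppose first that $r_3>r_1$. Then Eq.~(\ref{z2}) gives $4f\ge r^2$ at $r_1$. On $(r_1,r_2)$ the derivative $(f/r^2)^{\textstyle\cdot}=(w+2n)/r^2$ is positive as long as $w\ge0$. Hence $r_3<r_2$ and $4f>r^2$ at $r_3$, where Eq.~(\ref{z2}) gives $Q>0$.

Suppose next that $r_3\le r_1$. As $H$ increases with $r$ up to its critical point $r_3$, we have $H''\le0$ there, that is, $\psi\ge1/3$. At the same point $\Phi p=3\psi n\le0$ gives $\Phi\ge0$, and $2f=\psi-n\ge\psi$. Therefore
\begin{equation}\label{Qph}
Q=r^2+3\psi+2f-2\ge6\psi-2\ge0,
\end{equation}
which proves the claim.

Consequently $Q$ has a last zero $r_4$ in $[r_3,r_2)$, and $\dot Q(r_4)\le0$. At this zero $2n=-Y-2p$, so
\begin{equation}
\dot Q=2r^2+3\kappa-\psi+2n=3\kappa+\Phi-2p.
\end{equation}
If $r_4\ge r_1$, then $z\ge0$ gives $\kappa\ge-2s=Y>0$, and $\dot Q>2Y+\Phi>0$. If $r_4<r_1$, then $r_3<r_1$ and $\Phi(r_0)\le0\le\Phi(r_3)$. Convexity gives $\Phi(r_4)\ge0$, and again $\dot Q>0$. This contradiction completes the proof of Eq.~(\ref{sign}).

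Thus there are no excited BHs with nodes in the Ricci tensor. By Eq.~(\ref{ricci}), the effective stress tensor obeys the dominant energy condition if $\delta<0$, and violates the null energy condition at every exterior point if $\delta>0$.

\subsection{Mass and Horizon Radius}

Equation~(\ref{alg}) gives $[\ln(f/h)]^{\textstyle\cdot}=2n/f$ and $d[r(1-f)]/dr=-(s+n)$. Hence, for $r>r_0$,
\begin{equation}\label{hf}
\sigma h>\sigma f>\sigma(1-r_0/r),\qquad \sigma(x_0-1/r_0)>0.
\end{equation}
The temperature obeys $4\pi r_0T=(1+\delta)\sqrt{h/f}\,|_{r_0}$, so $\sigma(4\pi r_0T-1)>0$. We call the BH \emph{hot} if $\delta>0$ and \emph{cold} if $\delta<0$. This is the division seen numerically in \cite{BS}.

The functions $r(1-f)$ and $r\psi$ are monotone and bounded. The first tends to $2M$, twice the ADM mass. Its derivative shows that $s$ is integrable, so the difference $rs$ of the two functions tends to zero. As $|p|,|n|<|s|$, both $r\psi$ and $rk$ tend to $2M$. Moreover $xr\to1$, and $\sigma n>0$ means that \emph{$\sigma\psi$ is strictly convex in $x$}. Therefore
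\begin{equation}\label{psiM}
\sigma(r\psi-2M)>0,\qquad \sigma(\psi-2Mx)>0.
\end{equation}
For a cold BH, $r\psi$ increases from a positive value, so $\psi$, $k$ and $M$ are positive.

From $k=\psi-n$ we find
\begin{equation}\label{kdot}
\dot k=-k-2(s+n)+kn/f.
\end{equation}
Put $\mu=r(1-f-p)=r(k-2p)$. Both $\mu$ and $rk\sqrt{h/f}$ tend to $2M$, and
\begin{equation}\label{masses}
\frac{d\mu}{dr}=-\frac{nk}{f},\quad
\frac{d}{dr}\Big(rk\sqrt{\tfrac hf}\Big)=-2(s+n)\sqrt{\tfrac hf}.
\end{equation}
For a hot BH with $M\ge0$, the second equation gives $k>0$ everywhere. The first then gives
\begin{equation}\label{Mhot}
2M<\mu(r_0)=r_0(1-\delta).
\end{equation}

To bound $r_0$, let $y=\kappa+s$ and $U=r^2-\psi-3f$. Then
\begin{equation}
f\dot y=(3f-\psi)y+Us+fn,
\end{equation}
and $\psi y=Us$ at the horizon. If $U(r_0)>0$, then $\sigma y>0$ up to and including the first zero of $U$. Such a zero must exist, since otherwise $\sigma y$ would be positive and increasing at large $r$.

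A cold BH with $r_0\ge1$ would have $\psi+3f<1+2f\le3-2/r\le r^2$ everywhere, which we have just excluded. Suppose that a hot BH has $r_0^2>1+\delta$. At the first zero of $U$ we have $\dot U=6f-\kappa-3n$. If $\psi\le f$ there, then $n<s<2f$. If $\psi>f$, Eq.~(\ref{dk}) gives
\begin{equation}
(Y-\kappa)n=(3f-\psi)y-f\kappa<2fs,
\end{equation}
and $Y-\kappa>3f+2\psi>s$, so again $n<2f$. Then $\dot U>0$, which is impossible at a first zero. We conclude that
\begin{equation}\label{r0}
r_0<1\ \ \text{(cold)},\qquad r_0^2\le1+\delta\ \ \text{(hot)}.
\end{equation}
By Eq.~(\ref{Mhot}), a hot BH with $M\ge0$ has $\delta<1$, $r_0<\sqrt2$ and $2M<\sqrt{1+\delta}\,(1-\delta)<1$. Thus \emph{every non-Schwarzschild BH with $r_0\ge1$ is hot, and has negative mass if $r_0\ge\sqrt2$.}

It remains to bound the mass of a cold BH, for which $0<\psi<1$. Two facts follow from Eq.~(\ref{C1}). First, $r^2|p|$ increases near the horizon and tends to zero, so by Eq.~(\ref{dp}) it is largest at a point where $w=0$. There it equals $\psi(2-3\psi)\le1/3$. Hence $\mu(2)<13/6$. Second, $\psi<2/3$ wherever $\dot\psi>0$, because $\psi$ then has a larger maximum further out, at which $\psi(3\psi-2)=r^2p<0$.

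Let $r_a$ be the largest zero of $\Phi$. It exists by Eq.~(\ref{Phi0}), and $r_a<\sqrt2$. By convexity,
\begin{equation}
J\equiv\dot\Phi/2=r^2-\dot\psi=Y-\kappa
\end{equation}
is positive for $r>r_a$. In this region $(r\dot\psi)^{\textstyle\cdot}=r\dot\kappa=rJn/f<0$. At $r_a$, either $\dot\psi\le0$ or $0<\dot\psi\le r_a^2=2\psi<4/3$. Hence $r\dot\psi<(4/3)^{3/2}<1.54$ for $r\ge r_a$. For $r\ge2$ this gives $\dot\psi<0.77$ and $J>3.23$. It also gives $\kappa(2)<\max(1,\,2/3+0.77)<1.44$. Since $0<rk<\mu$, Eq.~(\ref{masses}) yields $(\ln\mu)^{\textstyle\cdot}<|n|/f=-\dot\kappa/J$. Integrating from $r=2$ to infinity,
\begin{equation}\label{Mcold}
2M<\tfrac{13}{6}\,e^{1.44/3.23}<3.4.
\end{equation}
Restoring units, \emph{every BH with $M\ge1.7/m$ is Schwarzschild.}

\section{GEODESICS OF THE NON-SCHWARZSCHILD BLACK HOLES}
\label{sec:3}
\subsection{Time-like Geodesic}

A particle with energy $E$ and angular momentum $L$ per unit mass obeys
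\begin{equation}
\Big(\frac{dr}{d\tau}\Big)^2=\frac fh(E^2-V),\qquad V=h\Big(1+\frac{L^2}{r^2}\Big).
\end{equation}
For $L=0$, the sign of $\dot V$ is that of $k$, which is positive if $M\ge0$. If $M<0$, the BH is hot, and $rk\sqrt{h/f}$ decreases strictly from a positive to a negative value. Then $h$ has exactly one critical point, a maximum with $h>1$. So \emph{the repulsive barrier found in \cite{Cui} exists if and only if $M<0$, and it is unique.}

Since $\dot V=H[w(r^2+L^2)/f+2r^2]$, circular orbits lie where $w<0\le k$. They have
\begin{equation}\label{EL}
L^2=\frac{r^2k}{|w|},\qquad E^2=\frac{2fh}{|w|}.
\end{equation}
Along this family, $(E^2)^{\textstyle\cdot}=H(L^2)^{\textstyle\cdot}$, and the second derivative of $V$ at fixed $L$ is $\ddot V=H|w|(L^2)^{\textstyle\cdot}/f$. Using $|w|=2f-k$ with Eqs.~(\ref{alg}) and (\ref{kdot}), we find
\begin{equation}\label{S}
(L^2)^{\textstyle\cdot}=\frac{2r^2S}{w^2},\qquad S=k(1-3\psi)+w(p+2n).
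\end{equation}
The orbit is stable if $S>0$ and unstable if $S<0$. We now show that \emph{stable circular orbits exist if and only if $M>0$.}

If $M>0$, then $rS\to2M$, so all distant circular orbits are stable. For the converse we need only consider hot BHs. Suppose that $S\ge0$ on some circular orbit. Then $k>0$ and $0<\psi<1/3$ there. By Eq.~(\ref{alg}), $|w|>(1-3\psi)(2+2p)$, so $S\ge0$ gives $k>2p+p^2$. The function
\begin{equation}
X=\mu-rp^2=r(k-2p-p^2)
\end{equation}
is therefore positive on this orbit. At all larger radii, convexity gives $\psi<1/3$, and hence $-w>1+2p$. Equations~(\ref{dp}) and (\ref{masses}) then give
\begin{equation}
\frac{dX}{dr}+\frac{nX}{rf}=3p^2+\frac{pn}{f}(-2w-2-p)>0.
\end{equation}
Thus $X\sqrt{f/h}$ increases from a positive value to its limit $2M$, and $M>0$. In particular, every circular orbit of a BH with $M\le0$ is strictly unstable, and no Keplerian disk exists. This covers all non-Schwarzschild BHs with $r_0\ge\sqrt2$.

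For $M>0$, $L^2$ diverges at the outermost zero of $w$. Hence $S$ has a largest zero $r_{in}$ outside that radius, which is the inner edge of a disk fed from large distances. It satisfies
\begin{equation}
\sigma(r_{in}-6M)>0.
\end{equation}
For a hot BH this follows from $\psi(r_{in})<1/3$ and Eq.~(\ref{psiM}). For a cold BH, Eq.~(\ref{psiM}) gives $\psi<1/3$ and $H''>0$ on $r\ge6M$. As $H'=-w\sqrt{h/f}/r$ vanishes at $x=0$, we get $w<0$, and thus $S>0$, throughout this region.

\subsection{Null Geodesic}

A ray with impact parameter $b$ obeys
\begin{equation}\label{null}
(dx/d\varphi)^2=b^{-2}-H(x).
\end{equation}
Photon spheres are the zeros of $H'$ in $(0,x_0)$. Since $H(0)=H'(0)=0$,
\begin{equation}\label{avg}
\begin{split}
H'/x&=\int_0^1[2-6\psi(tx)]\,dt,\\
H/x^2&=\int_0^1(1-t)[2-6\psi(tx)]\,dt.
\end{split}
\end{equation}
Both functions are strictly concave for a hot BH and strictly convex for a cold BH. The first equals $2$ at $x=0$ and is negative at $x_0$, so it has exactly one zero, and this zero is simple. Thus \emph{every BH has exactly one photon sphere, which is unstable.} The shadow radius is $b_c=(\max H)^{-1/2}$.

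Comparing $H/x^2$ with its chord, and inserting Eq.~(\ref{psiM}) in Eq.~(\ref{avg}), we obtain
\begin{equation}\label{sandwich}
\sigma x^2(1-x/x_0)<\sigma H<\sigma x^2(1-2Mx)
\end{equation}
on $(0,x_0)$. For $c>0$, the maximum of $x^2(1-cx)$ on $x>0$ is $4/(27c^2)$, attained at $x=2/(3c)$. For a cold BH, letting $x\to x_0$ shows that $2Mx_0\ge1$, so the point $1/(3M)$ lies in $(0,x_0)$. Taking maxima and using Eq.~(\ref{hf}) gives
\begin{equation}\label{shadow}
\begin{aligned}
3\sqrt3M&<b_c<\tfrac{3\sqrt3}{2}r_0&&\text{(hot)},\\
\tfrac{3\sqrt3}{2}r_0&<b_c<3\sqrt3M&&\text{(cold)},
\end{aligned}
\end{equation}
where the first lower bound is trivial if $M\le0$. The cold case is the ordering known under energy conditions \cite{LuLyu,YangLu}. Here those conditions are a consequence of Eq.~(\ref{sign}).

The shadow is also bounded in absolute terms. For a hot BH, convexity gives $\psi\le1+\delta$, so $-H''<6(1+\delta)$. Integrating $2H'H''$ from the photon sphere to the horizon yields
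\begin{equation}
\frac{(1+\delta)^2}{r_0^2}<H'(x_0)^2<\frac{12(1+\delta)}{b_c^2},
\end{equation}
where the left inequality uses $h/f>1$. By Eq.~(\ref{r0}), $b_c<2\sqrt3$, however large the horizon is.

For a cold BH, the estimate (\ref{Qph}) holds strictly on the photon sphere. Equation~(\ref{z2}) then gives $r^2>4f>4h$ there, so $b_c>2$, however small the horizon is. Equations~(\ref{Mcold}) and (\ref{shadow}) give $b_c<9$. Hence \emph{every BH with $b_c\ge9/m$ is Schwarzschild,} with no assumption on the sign of its mass.

\section{OBSERVABLE FEATURES OF THE THIN DISK}
\label{sec:4}

We take $M>0$ and a thin disk on $r\ge r_{in}$. As in \cite{Cui}, we compare with the Schwarzschild BH of the same $r_0$. It is labelled by $S$ and has $H_S(x)=x^2(1-r_0x)$.

\subsection{Ray-tracing}

The angle $\varphi$ swept by a ray between a disk point and the observer is fixed by the azimuth of the point, the inclination and the order of the image \cite{Luminet}. It does not depend on the metric. A ray emitted at radius $r$ sweeps $\varphi_1$ if it has no periastron, and $\varphi_2=\varphi_0-\varphi_1$ if it has one, where
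\begin{equation}\label{angles}
\begin{split}
\varphi_1(b,r)&=\int_r^\infty\frac{\sqrt{h/f}\;dr}{r^2\sqrt{b^{-2}-h/r^2}},\\
\varphi_0(b)&=2\int_0^{b^{-2}}\frac{dH}{H'\sqrt{b^{-2}-H}}.
\end{split}
\end{equation}
The last integral is taken on the rising branch of $H(x)$.

We prove the following comparison. \emph{Consider two rays with a periastron, one in each spacetime, with the same emission radius and swept angle. Their impact parameters satisfy}
\begin{equation}\label{image}
\sigma(b_S-b)>0.
\end{equation}

By Eqs.~(\ref{hf}) and (\ref{sandwich}), $\sigma(H-H_S)>0$ on $(0,x_0)$. So if the two rising branches reach the same height at $x_1$ and $x_1+a$, respectively, then $\sigma a>0$. Suppose that their slopes agree there. Then $g(x)=H(x)-H_S(x+a)$ equals $(x-x_1)^2q(x)$, where
\begin{equation}
q(x)=\int_0^1(1-t)\,g''\big(x_1+t(x-x_1)\big)\,dt.
\end{equation}
Since $H_S''$ is linear, $\sigma q$ is concave. At $x_2=\max(0,-a)<x_1$, one of the two terms of $g$ has a double zero and the other lies on its rising branch. This gives $\sigma g<0$ and $\sigma g'<0$ at $x_2$, and hence $\sigma q<0$ and $\sigma q'<0$. Concavity implies $\sigma g(x_0)<0$. But $g(x_0)=-H_S(x_0+a)$ has the sign $\sigma$, because $x_0+a>0$ and $\sigma(x_0+a-1/r_0)>0$. So the slopes never agree at equal height.

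Since $x=\int dH/H'$ and $\sigma a>0$, it follows that $\sigma(H'-H_S')>0$ at equal height. Thus $\sigma\varphi_0<\sigma\varphi_0^S$. Equation~(\ref{hf}) gives $\sigma\varphi_1>\sigma\varphi_1^S$, and so $\sigma\varphi_2<\sigma\varphi_2^S$ wherever both are defined.

Now suppose that $\sigma b\ge\sigma b_S$. By Eqs.~(\ref{hf}) and (\ref{shadow}),
\begin{equation}
\tfrac{3\sqrt3}{2}r_0<b\le r(1-r_0/r)^{-1/2},
\end{equation}
so $\varphi_2^S(b,r)$ is defined. It decreases with $b$, because the Schwarzschild deflection decreases and $\varphi_1^S$ increases. Then
\begin{equation}
\sigma\varphi_2(b,r)<\sigma\varphi_2^S(b,r)\le\sigma\varphi_2^S(b_S,r),
\end{equation}
contradicting the equality of the swept angles. This proves Eq.~(\ref{image}).

The comparison applies to all secondary and higher-order images of points with $r\ge\max(r_{in},6M,3r_0)$. Indeed, in either spacetime $\psi(u)\le u/(3x)$ for $0\le u\le x=x(r)$. This follows from convexity in the hot case, and from Eq.~(\ref{psiM}) with $x<1/r$ in the cold case. Hence $H'(u)\ge u$ and $b^{-2}-H(u)\ge(x^2-u^2)/2$, which gives $\varphi_1\le\pi/\sqrt2$. These images need $\varphi\ge\pi$, so their rays have a periastron. At every inclination they are therefore smaller than the Schwarzschild ones for a hot BH, and larger for a cold BH.

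The spacing of the higher-order images distinguishes the two types without knowledge of $M$ or $r_0$. Near a nondegenerate maximum of $H$, Eq.~(\ref{null}) gives the standard logarithmic divergence \cite{Bozza}
\begin{equation}
\varphi_2=-\frac{\pi}{\gamma}\ln(b-b_c)+\text{const}+o(1),
\end{equation}
with $\gamma=\pi\sqrt{-H''/2}$. For a face-on observer, the ratio of successive offsets $b-b_c$ thus tends to $e^{-\gamma}$. On the photon sphere, Eq.~(\ref{C1}) reads $(3\psi-1)^2=1+3r^2p$, so
\begin{equation}
\gamma=\pi\,(1+3r^2p)^{1/4},\qquad \sigma(\gamma-\pi)>0.
\end{equation}
The value $\gamma=\pi$ occurs only for the Schwarzschild BH.

\subsection{Disk Luminosity}

In the Novikov-Thorne model with no torque at the inner edge, the energy radiated per unit time, as measured at infinity, is the accretion rate times $\eta=1-E(r_{in})$ \cite{NT}. This counts all radiation leaving the disk, including the part later captured. The Schwarzschild value is $\eta_S=1-\sqrt{8/9}\approx5.72\%$ for every mass. We show that
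\begin{equation}\label{eta}
\eta<\eta_S\ \ \text{(hot)},\qquad \eta>\eta_S\ \ \text{(cold)}.
\end{equation}

For a hot BH, $h>f$ and $p>0$. By Eq.~(\ref{EL}), every circular orbit has
\begin{equation}
E^2=\frac{2fh}{3f-1-p}>\frac{2f^2}{3f-1}\ge\frac89,
\end{equation}
where the last step is $(3f-2)^2\ge0$.

For a cold BH, let $r_*$ be the largest radius with $f=2/3$. On $r\ge r_*$ we have $\psi=1-f+s<1/3$ and $-w=3f-1-p>1$, so $S>0$. Hence $r_{in}<r_*$. Since $E$ increases on $r>r_{in}$ and $h<f$,
\begin{equation}
E(r_{in})^2<E(r_*)^2=\frac{2fh}{1-p}\bigg|_{r_*}<\frac89.
\end{equation}
This proves Eq.~(\ref{eta}). At equal accretion rate, the disk of every hot BH has a lower total luminosity than the Schwarzschild disk, and that of every cold BH a higher one.

\section{CONCLUSIONS}
\label{sec:5}

We have shown that the Ricci components of a static, spherically symmetric non-Schwarzschild BH have fixed signs, determined by the horizon parameter $\delta$. As a result the photon sphere is unique, stable circular orbits exist exactly when $M>0$, and a repulsive barrier exists exactly when $M<0$. The dimmer disk and smaller secondary images found at $r_0=1$ in \cite{Cui} are properties of all hot BHs of positive mass, in the sense of Eqs.~(\ref{eta}) and (\ref{image}), and both are reversed for cold BHs. The ordering of shadows found on a grid in \cite{Singh} holds for all solutions, whether or not they lie on the known branch. Every non-Schwarzschild BH has $M<1.7/m$ and $b_c<9/m$, so a heavier BH, or one with a larger shadow, is exactly Schwarzschild.

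The numerical constants in these bounds are not sharp. On the known branch the mass vanishes at $r_0\approx1.143$, compared with our $\sqrt2$, and the largest mass tabulated in \cite{Singh} is $0.622$, compared with our $1.7$. We have not shown that each $r_0$ admits only one non-Schwarzschild BH, or that $r_{in}$ is the only marginally stable orbit, and neither statement is used above. Our results concern the static geometry. Numerical work indicates that the cold BHs are dynamically unstable \cite{HZ}, so the hot column of Table~\ref{tab} is the one expected to apply to long-lived objects.

\begin{thebibliography}{99}
\bibitem{Stelle} K. S. Stelle, Phys. Rev. D \textbf{16}, 953 (1977).
\bibitem{LPPS} H. L\"u, A. Perkins, C. N. Pope and K. S. Stelle, Phys. Rev. Lett. \textbf{114}, 171601 (2015).
\bibitem{BS} A. Bonanno and S. Silveravalle, \emph{Characterizing black hole metrics in quadratic gravity}, arXiv:1903.08759.
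\bibitem{SZ} S. Silveravalle and A. Zuccotti, \emph{The phase diagram of Einstein-Weyl gravity}, arXiv:2210.13877.
\bibitem{PSPP} J. Podolsk\'y, R. \v{S}varc, V. Pravda and A. Pravdov\'a, \emph{Explicit black hole solutions in higher-derivative gravity}, arXiv:1806.08209.
\bibitem{GJ} K. Goldstein and V. Jejjala, \emph{A computer assisted existence proof for a non-Schwarzschild black hole in Einstein-Weyl gravity}, arXiv:2609.21797.
\bibitem{LPPS2} H. L\"u, A. Perkins, C. N. Pope and K. S. Stelle, Phys. Rev. D \textbf{92}, 124019 (2015).
\bibitem{EHT} Event Horizon Telescope Collaboration, Astrophys. J. Lett. \textbf{875}, L1 (2019); \textbf{930}, L12 (2022).
\bibitem{Daas} J. Daas $et~al$., \emph{Probing Quadratic Gravity with the Event Horizon Telescope}, arXiv:2204.08480.
\bibitem{PPT} V. Pravda, A. Pravdov\'a and G. Turner, \emph{Charged black holes in quadratic gravity}, arXiv:2406.05908.
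\bibitem{Cui} Y.-H. Cui, S. Guo, Y.-X. Huang, Y. Liang and K. Lin, \emph{Optical appearance of numerical black hole solutions in higher derivative gravity}, arXiv:2408.03387.
\bibitem{Luminet} J.-P. Luminet, Astron. Astrophys. \textbf{75}, 228 (1979).
\bibitem{NT} I. D. Novikov and K. S. Thorne, in \emph{Black Holes}, edited by C. DeWitt and B. S. DeWitt (Gordon and Breach, New York, 1973); D. N. Page and K. S. Thorne, Astrophys. J. \textbf{191}, 499 (1974).
\bibitem{Singh} V. Singh, R. Pandey, P. Rawat and S. Kala, \emph{Optical Imprints of Einstein-Weyl Black Holes in the Quantum Gravitational Effective Action}, arXiv:2612.45965.
\bibitem{Hod} S. Hod, Phys. Lett. B \textbf{727}, 345 (2013).
\bibitem{LuLyu} H. L\"u and H.-D. Lyu, \emph{On the Size of a Black Hole: The Schwarzschild is the Biggest}, arXiv:1911.02019.
\bibitem{YangLu} R.-Q. Yang and H. L\"u, \emph{Universal bounds on the size of a black hole}, arXiv:2001.00027.
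\bibitem{Walia} R. Kumar Walia, B. Georgiev and C.-k. Chan, \emph{Universal Bounds on Black Hole Observables Imposed by Energy Conditions}, arXiv:2607.11840.
\bibitem{Nelson} W. Nelson, \emph{Static Solutions for 4th order gravity}, arXiv:1010.3986.
\bibitem{Smith} H. L. Smith, \emph{Monotone Dynamical Systems} (American Mathematical Society, Providence, 1995), Chap. 3.
\bibitem{Bozza} V. Bozza, Phys. Rev. D \textbf{66}, 103001 (2002).
\bibitem{HZ} A. Held and J. Zhang, \emph{Instability of spherically-symmetric black holes in Quadratic Gravity}, arXiv:2209.01867.
\end{thebibliography}

\end{document}
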